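\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lv}{\mathbf{l}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pp}{\mathsf{p}}
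\newcommand{\hor}{\mathrm{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{Fully localised solitary gravity waves between two Beltrami flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns steady three-dimensional waves on the interface between two layers of perfect fluid, each of which is irrotational or carries a Beltrami flow. It is shown that gravity alone, without any surface tension, sustains fully localised solitary waves, that is waves which decay in every horizontal direction. A Hodge--Weyl decomposition reduces the hydrodynamic problem to one nonlocal equation for the interface, which is elliptic when the two currents cross in the frame of the wave. Its long-wave limit is the KP-I equation, whose lump is continued to an exact solution. For the classical irrotational two-layer model with shear above the long-wave Kelvin--Helmholtz threshold, the velocities at which these waves bifurcate obliquely to the shear form exactly a hyperbola, and no such wave of any amplitude travels along the shear.
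\end{abstract}

\section{Introduction}

\subsection{The main results}

Two immiscible perfect fluids with densities $\rho_1$, $\rho_2$ fill the space between a rigid bed and a rigid lid. They move under gravity, and there is no tension in the interface between them. Seen from a frame which travels with a steady wave, they occupy the domains
\[
D_1=\{-h_1<y<\eta(x,z)\},\qquad D_2=\{\eta(x,z)<y<h_2\}.
\]
Suppose that the velocity field $\uu_i$ in $D_i$ is a Beltrami field with constant $\alpha_i$, where $|\alpha_i|h_i<\pi$; the irrotational case $\alpha_i=0$ is included. The equations to be solved are
\begin{align}
&\dv\uu_i=0,\quad \curl\uu_i=\alpha_i\uu_i &&\text{in $D_i$},\label{P1}\\
&\uu_1\cdot\jj\big|_{y=-h_1}=\uu_2\cdot\jj\big|_{y=h_2}=0,\label{P2}\\
&\uu_i\cdot\NN=0 &&\text{at $y=\eta$},\label{P3}\\
&\tfrac12\rho_1(|\uu_1|^2-|\UU_1|^2)-\tfrac12\rho_2(|\uu_2|^2-|\UU_2|^2)+\gamma\eta=0 &&\text{at $y=\eta$},\label{P4}
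\end{align}
in which $\jj=(0,1,0)$, $\NN=(-\eta_x,1,-\eta_z)$, $\gamma=g(\rho_1-\rho_2)$ and $\UU_1$, $\UU_2$ are constant horizontal vectors. With the pressures $p_i=\rho_i(\frac12|\UU_i|^2-\frac12|\uu_i|^2-gy)$ each fluid obeys the steady Euler equations, and \eqref{P4} states that $p_1=p_2$ on the interface. There is a trivial solution
\begin{equation}\label{trivial}
\eta=0,\qquad \uu_i^\star=\UU_i\cos\alpha_iy+\UU_i^\perp\sin\alpha_iy,
\end{equation}
so that $\UU_1$, $\UU_2$ are the undisturbed currents at the interface relative to the wave. The collection of parameters $\rho_i$, $h_i$, $\alpha_i$, $\UU_i$, $\gamma$ is denoted by $\pp$.

A \emph{fully localised wave} is a solution $\eta\in C^2(\R^2)$, $\uu_i\in C^1(\overline{D_i})$ of \eqref{P1}--\eqref{P4} with $-h_1<\eta<h_2$ and $\eta\not\equiv0$ such that $\eta$ and $\uu_i-\uu_i^\star$ tend to zero as $|(x,z)|\to\infty$, and such that $\eta$, $\uu_i-\uu_i^\star$ and the tangential traces $(\uu_i-\uu_i^\star)_\parallel$ are square integrable. The known constructions of fully localised water waves depend upon surface tension, and on a single irrotational layer there are none without it (see the discussion below). The question addressed here is whether gravity alone can support them in a stratified fluid.

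In Section \ref{sec:op} the flow in one layer $\{-h<y<\eta\}$ with data $(h,\alpha,\UU)$ is expressed in terms of $\eta$, which defines a nonlocal operator $B(\eta)=\frac12(|\uu|^2-|\UU|^2)|_{y=\eta}$. Its linear part is the Fourier multiplier $-\ell(|\kk|,\kk/|\kk|)$, and for long waves in the direction $\ee$ its quadratic part is $q(\ee)\eta^2$. Here
\begin{equation}\label{symbols}
\ell(\kappa,\ee)=a^2\tau(\kappa)+\alpha ab,\qquad
q(\ee)=\tfrac32\tau(0)\ell(0,\ee)+\tfrac12\alpha^2|\UU|^2,
\end{equation}
\[
a=\UU\cdot\ee,\qquad b=\UU\cdot\ee^\perp,\qquad \tau(\kappa)=(\kappa^2-\alpha^2)^{\frac12}\coth\big(h(\kappa^2-\alpha^2)^{\frac12}\big),
\]
so that $\tau(0)=\alpha\cot\alpha h$, or $1/h$ if $\alpha=0$. Let the subscripts $1$ and $2$ on these objects refer to the data $(h_1,\alpha_1,\UU_1)$ and $(h_2,-\alpha_2,\UU_2)$. Reflecting the upper layer in the plane $y=0$ reverses the sign of its Beltrami constant, and the hydrodynamic problem becomes
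\begin{equation}\label{reduced}
\rho_1B_1(\eta)-\rho_2B_2(-\eta)+\gamma\eta=0.
\end{equation}
The linearisation of \eqref{reduced} has symbol $-S$, where
\[
S=\rho_1\ell_1+\rho_2\ell_2-\gamma .
\]
At high frequencies $S$ behaves like $\big(\rho_1(\UU_1\cdot\kk)^2+\rho_2(\UU_2\cdot\kk)^2\big)/|\kk|$, so that \eqref{reduced} is \emph{elliptic} when $\UU_1$ and $\UU_2$ are linearly independent. At low frequencies it is governed by the symmetric $2\times2$ matrix $A$ with
\[
\ee\cdot A\ee=\rho_1\ell_1(0,\ee)+\rho_2\ell_2(0,\ee),
\]
whose eigenvalues are denoted by $\gamma_-\le\gamma_+$. If they are distinct, let $\ee_0$ be a unit eigenvector for $\gamma_-$ and set
\[
\beta=\tfrac12\sum_{i=1}^2\rho_i(\UU_i\cdot\ee_0)^2\tau_i''(0),\qquad
\nu=\rho_1q_1(\ee_0)-\rho_2q_2(\ee_0).
\]

\begin{theorem}\label{thm:main}
Let $\pp_\star$ be a set of parameters for which $\UU_1$, $\UU_2$ are linearly independent, $\gamma=\gamma_-<\gamma_+$ and $\nu\neq0$. There is a fully localised wave for every $\pp$ sufficiently close to $\pp_\star$ with
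\[
\eps^2:=\gamma_--\gamma>0 .
\]
Its velocity fields are smooth up to the boundary, its profile $\eta$ is real analytic and even, and $\|\eta\|_{H^s}=O(\eps^{1/2})$ for each $s$. When the $x$-axis is directed along $\ee_0$ one has $\beta>0$ and
\[
\eta(x,z)=\frac{\eps^2}{\nu}\,\zeta\bigg(\frac{\eps x}{\beta^{1/2}},\frac{\eps^2z}{\beta^{1/2}(\gamma_+-\gamma_-)^{1/2}}\bigg),
\]
where $\zeta$ converges in $L^2(\R^2)\cap L^\infty(\R^2)$ as $\pp\to\pp_\star$ to
\begin{equation}\label{lump}
\zeta_0(X,Z)=12\,\frac{3-X^2+Z^2}{(3+X^2+Z^2)^2}.
\end{equation}
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:exist}. The next result, obtained in Section \ref{sec:var}, shows that for irrotational layers the crossing of the currents is necessary, and that small waves are found only near an eigenvalue of $A$.

\begin{theorem}\label{thm:non}
Suppose that $\alpha_1=\alpha_2=0$.
\begin{itemize}
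\item[(i)] If $\UU_1$, $\UU_2$ are linearly dependent and $\gamma\neq0$, there is no fully localised wave.
\item[(ii)] Suppose that there are fully localised waves with irrotational parameters $\pp_j\to\pp$ and profiles $\eta_j\to0$ in $H^3(\R^2)$. If the currents $\UU_1$, $\UU_2$ of $\pp$ are linearly independent, then $\gamma$ is an eigenvalue of $A$.
\end{itemize}
\end{theorem}

Crossing currents occur in the most classical setting. Take two irrotational layers with $\rho_1>\rho_2$ which slide over one another with uniform velocities $\VV_1$, $\VV_2$. A wave with velocity $\cc=(c_1,c_3)$ sees the currents $\UU_i=\VV_i-\cc$, and these cross whenever it travels obliquely to the shear. Write $r_i=\rho_i/h_i$ and $r=r_1+r_2$, choose the frame and axes so that $r_1\VV_1+r_2\VV_2=\mathbf 0$ and $\VV_1-\VV_2=(V,0)$, and put $\mu=r_1r_2V^2/r$. The inequality $\mu>\gamma$ reads
\begin{equation}\label{KH}
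V^2>g(\rho_1-\rho_2)\bigg(\frac{h_1}{\rho_1}+\frac{h_2}{\rho_2}\bigg).
\end{equation}

\begin{corollary}\label{cor:KH}
Assume \eqref{KH}, and let $\mathcal C$ be the hyperbola $H(\cc)=1$, where
\[
H(\cc)=\frac{rc_3^2}{\gamma}-\frac{rc_1^2}{\mu-\gamma}.
\]
\begin{itemize}
\item[(i)] All but finitely many points of $\mathcal C$ have a neighbourhood in which every $\cc$ with $H(\cc)>1$ is the velocity of a fully localised wave.
\item[(ii)] A vector $\cc$ with $c_3\neq0$ is a limit of velocities of fully localised waves whose profiles tend to zero in $H^3(\R^2)$ if and only if $\cc\in\mathcal C$.
\item[(iii)] No fully localised wave has $c_3=0$.
\end{itemize}
\end{corollary}

At the vertices of $\mathcal C$ the wave travels at right angles to the shear with the usual long-wave speed $(\gamma/r)^{1/2}$, and $\nu$ is a positive multiple of $\rho_1/h_1^2-\rho_2/h_2^2$. Without shear such waves are modelled by the KP-II equation, which has no lumps; a shear satisfying \eqref{KH} turns it into the KP-I equation. Rotational examples follow from these, because all hypotheses of Theorem \ref{thm:main} other than $\gamma=\gamma_-$ are open conditions.

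The scope of these results is limited in three respects. The waves constructed have small amplitude. The upper boundary is a lid rather than a free surface. Finally, \eqref{KH} means that the trivial flow is Kelvin--Helmholtz unstable even to long waves, and no stability is claimed. It is left open whether waves bifurcate at $\gamma=\gamma_+$, a case which does not arise under \eqref{KH}.

Fully localised gravity--capillary waves on an irrotational layer were found by Groves \& Sun \cite{GS}, Buffoni, Groves, Sun \& Wahl\'en \cite{BGSW} and Buffoni, Groves \& Wahl\'en \cite{BGW1,BGW2}. Closest to the present work are the papers by Gui \emph{et al.} \cite{Gui} and Groves \& Wahl\'en \cite{GW}, who continue the KP-I lump to an exact wave on respectively an irrotational and a Beltrami flow with strong surface tension. Their strategy, which rests upon a nondegeneracy theorem of Liu \& Wei \cite{LW}, is also the strategy of Section \ref{sec:exist}. Interfacial tension is likewise present in the model lumps of Kim \& Akylas \cite{KA} and in the three-dimensional internal waves of Nilsson \cite{Nilsson} and Seth \cite{Seth}. For one layer without surface tension the steady problem is not elliptic (see Haziot \emph{et al.} \cite[\S8]{Survey} and Iooss \& Plotnikov \cite{IP}). In that setting Craig \cite{Craig} excluded solitary waves of one sign on deep water, and Lokharu \& Nilsson \cite{LN} have recently proved that fully localised gravity waves do not exist. Theorem \ref{thm:non}(i) is a two-layer counterpart of their result, derived from virial identities like those of de Bouard \& Saut \cite{dBS}. To our knowledge Theorem \ref{thm:main} gives the first fully localised solitary gravity waves on a current for the exact three-dimensional equations.

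The reduction to \eqref{reduced} uses the idea of Groves \& Horn \cite{GH}, developed further by Groves \emph{et al.} \cite{GNPW}. In the Hodge--Weyl decomposition of the tangential velocity of a Beltrami flow, the orthogonal-gradient part is determined by the normal velocity, so that only one scalar unknown remains. We apply this observation on every level surface of a flattening map. The flattened div--curl system is of the form used by Hilder, To \& Wahl\'en \cite{HTW}, and the symbol $\ell$ appears in the dispersion relation of Lokharu, Seth \& Wahl\'en \cite{LSW}. Wiener algebras were applied to vortex sheets by Duchon \& Robert \cite{DR}. The regularising effect of two non-collinear tangential fields is familiar from Syrovatskii's condition for current--vortex sheets in magnetohydrodynamics (see Sun, Wang \& Zhang \cite{SWZ}).

\subsection{Notation and function spaces}

Write $\xx=(x,z)$ and $\nabla=(\partial_x,\partial_z)$, reserving $\grad$, $\dv$ and $\curl$ for three dimensions. Horizontal vectors are identified with elements of $\R^2$, and $(f_1,f_3)^\perp=(-f_3,f_1)$. The horizontal part of a field $\FF$ is $\FF_\hor$, and $\FF_\parallel=(\FF_\hor+F_2\nabla\eta)|_{y=\eta}$. Horizontal Fourier transforms are normalised by $f(\xx)=\int\hat f(\kk)\ex^{\ii\kk\cdot\xx}\dd\kk$, so that products become convolutions, and we put $\kappa=|\kk|$, $\ee=(e_1,e_3)=\kk/\kappa$. A function on $\R^2$ is \emph{even} if $f(-\xx)=f(\xx)$.

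For $\delta>0$ let $\|\cdot\|_\delta=\|\cdot\|_{L^1(\R^2)}+\delta\|\cdot\|_{L^2(\R^2)}$, and for $f\in W^{1,1}(-h,0)$ let
\[
|f|_\kappa=\|f'\|_{L^1(-h,0)}+(1+\kappa)\|f\|_{L^1(-h,0)}.
\]
We use Banach spaces $\cA^0$, $\cA^1$ of functions on $\R^2$ and a Banach space $\cB$ of functions on the slab $D_0=\{-h<y<0\}$, with norms
\[
\|f\|_{\cA^j}=\big\|(1+\kappa)^j\ex^{\kappa}\hat f\big\|_\delta,\qquad
\|f\|_{\cB}=\big\|\ex^{\kappa}|\hat f(\kk,\cdot)|_\kappa\big\|_\delta .
\]
The number $\delta$ is chosen later. \emph{All constants in our estimates are independent of $\delta$ and locally uniform in the parameters.}

\begin{proposition}\label{prop:alg}
One has $\|fg\|_\cB\lesssim\|f\|_\cB\|g\|_\cB$ and $\|f|_{y=0}\|_{\cA^0}\lesssim\|f\|_\cB$, and multiplication by a smooth function of $y$ is bounded on $\cB$. A member of $\cB$ is square integrable, is continuous on $\overline{D_0}$ together with all its horizontal derivatives, and tends to zero uniformly in $y$ as $|\xx|\to\infty$.
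\end{proposition}

\begin{proof}
Since $\|f\|_{L^\infty(-h,0)}\lesssim|f|_\kappa$, the product rule gives
\begin{equation}\label{product}
|fg|_{|\kk+\lv|}\lesssim|f|_{|\kk|}\,|g|_{|\lv|}.
\end{equation}
The assertions follow from these two inequalities, the estimate $\ex^{|\kk+\lv|}\le\ex^{|\kk|}\ex^{|\lv|}$, Young's inequality in the form $\|f*g\|_\delta\le\|f\|_\delta\|g\|_{L^1}$, Plancherel's theorem and the Riemann--Lebesgue lemma.
\end{proof}

\section{A nonlocal operator}\label{sec:op}

In this section we treat one layer $\{-h<y<\eta\}$ with data $(h,\alpha,\UU)$, where $|\alpha|h<\pi$, and write $\uu^\star$ for its trivial flow \eqref{trivial}.

\subsection{Flattening and the Hodge--Weyl decomposition}

Define $\theta$ on $D_0$ by
\[
\hat\theta(\kk,y)=\hat\eta(\kk)\,\frac{\sinh\kappa(y+h)}{\sinh\kappa h}.
\]
The quotient on the right has $L^1$-norm $O((1+\kappa)^{-1})$, and its first two derivatives have $L^1$-norms $1$ and $O(\kappa)$. Hence
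\begin{equation}\label{theta}
|\widehat{\grad\theta}(\kk,\cdot)|_\kappa\lesssim(1+\kappa)|\hat\eta(\kk)|,\qquad\|\grad\theta\|_\cB\lesssim\|\eta\|_{\cA^1}.
\end{equation}
For small real $\eta\in\cA^1$ the map $\Theta(x,y,z)=(x,y+\theta,z)$ is therefore a smooth diffeomorphism of $\overline{D_0}$ onto the closed layer, with Jacobian $J=1+\theta_y$. Introduce the field $\ww$ and the matrix $M$ by
\begin{equation}\label{piola}
\uu\circ\Theta=J^{-1}\mathrm d\Theta\,\ww=J^{-1}\big(\ww+(\ww\cdot\grad\theta)\jj\big),\qquad M=J^{-1}(\mathrm d\Theta)^{\mathrm T}\mathrm d\Theta.
\end{equation}
The chain rule shows that $\uu$ is a solenoidal Beltrami field tangent to the boundary if and only if $\curl(M\ww)=\alpha\ww$, $\dv\ww=0$ and $w_2=0$ at $y=-h,0$. On writing $\ww=\uu^\star+\vv$ these conditions become
\begin{equation}\label{linear}
\curl(\vv-\FF)=\alpha\vv,\qquad\dv\vv=0,\qquad v_2|_{y=-h}=v_2|_{y=0}=0,
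\end{equation}
with $\FF=(I-M)(\uu^\star+\vv)$. We first solve \eqref{linear} for a prescribed $\FF$.

\begin{lemma}\label{lem:linear}
For each $\FF\in\cB^3$ the problem \eqref{linear} has a unique solution $\vv=\cG\FF$ in $\cB^3$. It is given by $\hat\vv=G(\kappa,\ee)\hat\FF$, where $G(\kappa,\ee)$ is a bounded operator on $W^{1,1}(-h,0)^3$ which depends continuously upon $(\kappa,\ee)\in[0,\infty)\times S^1$ and satisfies
\[
|G(\kappa,\ee)f|_\kappa\lesssim|f|_\kappa,\qquad G(0,-\ee)=G(0,\ee).
\]
\end{lemma}

\begin{proof}
Resolve $\hat\vv$ and $\hat\FF=(f_1,f_2,f_3)$ in the positively oriented frame $(\ee,\jj,\ee^\perp)$. The first and third components are the gradient and orthogonal-gradient parts in the Hodge--Weyl decomposition of the horizontal field.

The divergence and boundary conditions say that the first two components of $\hat\vv$ are $\psi'$ and $-\ii\kappa\psi$, where $\psi(-h)=\psi(0)=0$. The vertical component of the curl equation then determines the orthogonal-gradient part, giving
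\begin{equation}\label{G1}
\hat\vv=(\psi',\,-\ii\kappa\psi,\,f_3+\alpha\psi).
\end{equation}
Its first component now holds identically, and its third component reads
\begin{equation}\label{G2}
-\psi''+(\kappa^2-\alpha^2)\psi=\varphi:=\alpha f_3+\ii\kappa f_2-f_1',\qquad\psi(-h)=\psi(0)=0.
\end{equation}
Because $\kappa^2-\alpha^2>-\pi^2/h^2$, this problem has a solution operator $L^1\to W^{2,1}$ which is continuous in $\kappa\in[0,\infty)$. We use \eqref{G1}, \eqref{G2} to define $G(\kappa,\ee)$, also for $\kappa=0$, where the result is unchanged by reversing $\ee$.

For large $\kappa$ the Green's function of \eqref{G2} lies between $0$ and $\ex^{-\omega|y-y'|}/2\omega$, where $\omega^2=\kappa^2-\alpha^2$. Thus $\omega^2\|\psi\|_{L^1}\le\|\varphi\|_{L^1}$ and $\|\psi''\|_{L^1}\le2\|\varphi\|_{L^1}$. Interpolating, one obtains
\[
|\psi'|_\kappa+(1+\kappa)|\psi|_\kappa\lesssim\|\varphi\|_{L^1}\lesssim|f|_\kappa
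\]
for large $\kappa$, and hence for all $\kappa\ge0$.
\end{proof}

\subsection{Analyticity of the operator $B$}

\begin{lemma}\label{lem:analytic}
There is a ball about the origin in $\cA^1$, of radius independent of $\delta$, on which the equation
\begin{equation}\label{fixed}
\vv=\cG\big[(I-M)(\uu^\star+\vv)\big]
\end{equation}
has a unique solution $\vv\in\cB^3$. The maps $\eta\mapsto\uu\circ\Theta-\uu^\star\in\cB^3$ and
\[
\eta\mapsto B(\eta)=\tfrac12\big(|\uu\circ\Theta|^2-|\UU|^2\big)\big|_{y=0}\in\cA^0
\]
extend to analytic maps on the corresponding complex ball, with bounds independent of $\delta$. The operator $B$ takes real even functions to real even functions.

For real $\eta$ the field $\uu$ is smooth up to the boundary, $\uu-\uu^\star$ tends to zero at infinity, and $\uu-\uu^\star$ and $(\uu-\uu^\star)_\parallel$ are square integrable.
\end{lemma}

\begin{proof}
The entries of $I-M$ and the function $J^{-1}-1$ are convergent power series in $\grad\theta$ with no constant term. By Proposition \ref{prop:alg} and \eqref{theta} they are analytic $\cB$-valued functions of $\eta$, of norm $O(\|\eta\|_{\cA^1})$. Equation \eqref{fixed} is therefore solved by a Neumann series, and the claims of analyticity follow from \eqref{piola}.

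The problem is invariant under complex conjugation. For even $\eta$ it is also invariant under $\ww\mapsto-R\ww(R\,\cdot)$, where $R=\mathrm{diag}(-1,1,-1)$. Uniqueness shows that $B(\eta)$ is real and even when $\eta$ is.

All horizontal derivatives of $\ww$ are continuous, and the equations give
\[
\partial_yw_2=-\nabla\cdot\ww_\hor,\qquad\partial_y(M\ww)_\hor=\nabla(M\ww)_2+\alpha\ww_\hor^\perp.
\]
The pair $((M\ww)_\hor,w_2)$ is obtained from $\ww$ by a smooth invertible matrix, so that $\ww$ is smooth by induction on the number of vertical derivatives. The remaining statements follow from Proposition \ref{prop:alg} and the inequality $|\uu^\star\circ\Theta-\uu^\star|\lesssim|\theta|$.
\end{proof}

\subsection{The linear and quadratic terms}

Let $s(y)$ be the solution of $s''=(\kappa^2-\alpha^2)s$ with $s(-h)=0$ and $s(0)=1$, so that $s'(0)=\tau(\kappa)$.

\begin{lemma}\label{lem:first}
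The linear part of $B$ is the Fourier multiplier $-\ell(\kappa,\ee)$. If $\alpha=0$, the linear part of $\uu\circ\Theta$ has Fourier transform $a\hat\eta\,(-s'\ee+\ii\kappa s\jj)$.
\end{lemma}

\begin{proof}
The linear part of $(I-M)\uu^\star$ is $\FF=\theta_y\uu^\star-(\uu^\star\cdot\grad\theta)\jj$, and by \eqref{piola} that of $\uu\circ\Theta$ is $\cG\FF-\FF$. Put $\tilde a=\uu^\star\cdot\ee$ and $\tilde b=\uu^\star\cdot\ee^\perp$, so that $\tilde a'=-\alpha\tilde b$ and $\tilde b'=\alpha\tilde a$. In the frame $(\ee,\jj,\ee^\perp)$ one has $\hat\FF=(\tilde a\hat\theta',-\ii\kappa\tilde a\hat\theta,\tilde b\hat\theta')$, and substitution shows that $\psi=\tilde a\hat\theta-a\hat\eta s$ solves \eqref{G2}. The transform of $\cG\FF-\FF$ is thus
\[
(\tilde a'\hat\theta-a\hat\eta s',\ \ii\kappa a\hat\eta s,\ \alpha\psi).
\]
Its scalar product with $\UU=(a,0,b)$ at $y=0$ equals $-(\alpha ab+a^2\tau)\hat\eta$.
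\end{proof}

\begin{lemma}\label{lem:second}
The quadratic part of $B(\eta)$ has Fourier transform
\[
\int_{\R^2}n(\kk-\lv,\lv)\hat\eta(\kk-\lv)\hat\eta(\lv)\dd\lv,
\]
where $n$ is symmetric and $|n(\kk,\lv)|\lesssim(1+|\kk|)(1+|\lv|)$. Moreover $n(\kk,\lv)\to q(\ee)$ when $\kk,\lv\to\mathbf 0$ in such a way that the directions of $\kk$, $\lv$ and $\kk+\lv$ all approach the set $\{\ee,-\ee\}$. This convergence is locally uniform in $(h,\alpha,\UU)$.
\end{lemma}

\begin{proof}
Let $M^{(1)}$, $M^{(2)}$ be the linear and quadratic parts of $M$ as a function of $\grad\theta$. According to \eqref{fixed} the linear and quadratic parts of $\vv$ are
\[
\vv^{(1)}=-\cG[M^{(1)}\uu^\star],\qquad\vv^{(2)}=-\cG[M^{(2)}\uu^\star+M^{(1)}\vv^{(1)}].
\]
The quadratic part of $B$ is a finite sum of traces of products of these fields, $\uu^\star$ and $\grad\theta$. It is therefore a bilinear Fourier multiplier, whose symmetrised symbol $n$ is assembled from the symbols of $\grad\theta$ at $\kk$, $\lv$ and the operators $G$ at $\kk$, $\lv$, $\kk+\lv$. The bound for $n$ follows from \eqref{product}, \eqref{theta} and Lemma \ref{lem:linear}.

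In the stated limit the symbols of $\grad\theta$ tend to $\jj/h$ in $W^{1,1}$, and all three operators tend to $G(0,\ee)$. The convergence is locally uniform in the data, since after rescaling $y$ by $h$ every formula depends continuously upon them. The limit of $n$ is consequently the coefficient of $t^2$ in $B$ for the $\xx$-independent problem
\[
\grad\theta=t\jj/h,\qquad\vv=G(0,\ee)\FF,\qquad\FF=(I-M)(\uu^\star+\vv),
\]
in which $t$ is a small number, $J=1+t/h$ and $M=\mathrm{diag}(J^{-1},J,J^{-1})$.

For this problem \eqref{G1}, \eqref{G2} show that $v_2=0$ and $(\vv-\FF)'=\alpha\vv^\perp$, that $\vv\cdot\ee$ has zero mean, and that $(\vv-\FF)\cdot\ee^\perp$ vanishes at $y=0$. Since $\uu\circ\Theta=\ww/J=\uu^\star+\vv-\FF$, the field $\uu$ is a flow of the form \eqref{trivial} in a layer of depth $h+t$. Its surface velocity is $a(t)\ee+b\ee^\perp$ for some $a(t)$ with $a(0)=a$, and its flux in the direction $\ee$,
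\[
a(t)\,\frac{\sin\alpha(h+t)}{\alpha}+b\,\frac{1-\cos\alpha(h+t)}{\alpha},
\]
is independent of $t$ (with the obvious interpretation for $\alpha=0$). Differentiating twice and writing $\tau_0=\tau(0)$, we find that
\[
a'(0)=-(a\tau_0+\alpha b),\qquad a''(0)=\tau_0(a\tau_0+\alpha b)+a(\alpha^2+\tau_0^2).
\]
The coefficient of $t^2$ in $B=\frac12(a(t)^2-a^2)$ is therefore
\[
\tfrac12\big(a'(0)^2+a\,a''(0)\big)=\tfrac32\tau_0(a^2\tau_0+\alpha ab)+\tfrac12\alpha^2(a^2+b^2)=q(\ee).\qedhere
\]
\end{proof}

\section{The long-wave limit}\label{sec:exist}

This section contains the proof of Theorem \ref{thm:main}. All limits refer to $\pp\to\pp_\star$ with $\eps^2=\gamma_--\gamma>0$, so that $\eps\to0$. Since $\gamma_-$ is simple, $\ee_0$ may be chosen continuously in $\pp$, and after rotating the horizontal axes we may assume that $\ee_0=(1,0)$ for every $\pp$.

By Lemma \ref{lem:analytic}, each small real solution $\eta\not\equiv0$ of \eqref{reduced} in $\cA^1$ yields a fully localised wave with smooth velocity fields. According to Lemmata \ref{lem:first} and \ref{lem:second}, that equation has the form
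\begin{equation}\label{SN}
S\hat\eta=\int_{\R^2}n(\kk-\lv,\lv)\hat\eta(\kk-\lv)\hat\eta(\lv)\dd\lv+\widehat{N_3(\eta)},
\end{equation}
where $n$ now stands for $\rho_1n_1-\rho_2n_2$. Cauchy's estimates give
\begin{equation}\label{N3}
\|N_3(\eta)\|_{\cA^0}\lesssim\|\eta\|_{\cA^1}^3,\qquad\|\mathrm dN_3[\eta]\|_{\mathcal L(\cA^1,\cA^0)}\lesssim\|\eta\|_{\cA^1}^2 .
\end{equation}

\subsection{The dispersion symbol}

The partial-fraction expansion
\[
\tau(\kappa)=\frac1h+\sum_{j=1}^\infty\frac{2h(\kappa^2-\alpha^2)}{h^2(\kappa^2-\alpha^2)+j^2\pi^2}
\]
shows that $\tau$ is a smooth function of $\kappa^2\geq0$ with positive derivative, and clearly $\tau(\kappa)/\kappa\to1$ as $\kappa\to\infty$. Because $\UU_1$, $\UU_2$ are linearly independent, $\sum_i\rho_i(\UU_i\cdot\ee)^2$ is bounded away from zero. The continuous function
\[
d(\kappa,\ee)=\sum_{i=1}^2\rho_i(\UU_i\cdot\ee)^2\,\frac{\tau_i(\kappa)-\tau_i(0)}{\kappa^2}
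\]
is therefore bounded above and below by positive multiples of $(1+\kappa)^{-1}$. In particular $\beta=d(0,\pm\ee_0)>0$, and
\begin{equation}\label{S}
S=\eps^2+(\gamma_+-\gamma_-)e_3^2+\kappa^2d(\kappa,\ee)>0.
\end{equation}

Introduce scaled variables $\KK=(K_1,K_3)$ by
\[
k_1=\frac{\eps K_1}{\beta^{1/2}},\qquad k_3=\frac{\eps^2K_3}{\beta^{1/2}(\gamma_+-\gamma_-)^{1/2}},
\]
with the same relation between $\lv$ and $\LL$, and define
\[
m(\KK)=\frac{\eps^2}{S(\kk)},\qquad m_0(\KK)=\bigg(1+K_1^2+\frac{K_3^2}{K_1^2}\bigg)^{-1}.
\]
The null set $\{K_1=0\}$ is disregarded. Since $K_1^2+K_3^2/K_1^2\ge2|K_3|$, one has $m_0\lesssim(1+|\KK|)^{-1}$.

\begin{proposition}\label{prop:m}
The functions $(1+\kappa)m$ converge to $m_0$ uniformly on $\R^2$.
\end{proposition}

\begin{proof}
Fix $P>0$. On the set $\{|K_1|\le P,\ |K_3|\le P|K_1|\}$ both $\kappa$ and $e_3$ are $O(\eps)$, and \eqref{S} shows that $S/\eps^2\to1/m_0$ uniformly there.

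Outside this set $m_0\le P^{-2}$. If $\kappa\ge1$, then $S\gtrsim\kappa$ and $(1+\kappa)m\lesssim\eps^2$. If $\kappa\le1$, we use $\kappa\gtrsim\eps|K_1|$ and $|e_3|\gtrsim\min(1,\eps|K_3/K_1|)$ to obtain
\[
(1+\kappa)m\lesssim\frac{\eps^2}{e_3^2+\kappa^2}\lesssim\eps^2+P^{-2}.
\]
The result follows because $P$ is arbitrary.
\end{proof}

\subsection{The lump}

The function \eqref{lump} is the lump of Manakov \emph{et al.} \cite{Manakov}. It belongs to every space $H^s(\R^2)$ and satisfies the steady KP-I equation
\begin{equation}\label{KP}
\partial_X^2(\partial_X^2\zeta_0-\zeta_0+\zeta_0^2)-\partial_Z^2\zeta_0=0 .
\end{equation}
We need the following result, which is stated in \cite{LW} in terms of the function $\zeta_0/3$.

\begin{theorem}[Liu \& Wei \cite{LW}]\label{thm:LW}
Every smooth solution of
\[
\partial_X^2(\partial_X^2\phi-\phi+2\zeta_0\phi)-\partial_Z^2\phi=0
\]
which tends to zero at infinity is a linear combination of $\partial_X\zeta_0$ and $\partial_Z\zeta_0$.
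\end{theorem}

Let $E$ be the space of real even functions in $L^1(\R^2)\cap L^2(\R^2)$, normed by the sum of the two norms, and set
\[
Q_0(W,W')=(m_0W)*(m_0W'),\qquad W_0=\widehat{\zeta_0^2}\in E.
\]
Equation \eqref{KP} says that $m_0W_0=\hat\zeta_0$, and hence that $W_0=Q_0(W_0,W_0)$.

\begin{lemma}\label{lem:iso}
The operator $L_0=I-2Q_0(W_0,\cdot)$ is an isomorphism of $E$.
\end{lemma}

\begin{proof}
One has
\[
Q_0(W_0,W)=\int_{\R^2} m_0(\LL)\hat\zeta_0(\cdot-\LL)W(\LL)\dd\LL.
\]
The set of functions $m_0(\LL)\hat\zeta_0(\cdot-\LL)$, $\LL\in\R^2$, is precompact in $L^1\cap L^2$, because translation is continuous in this space and $m_0$ is bounded and vanishes at infinity. The image of the unit ball of $E$ lies in the closed absolutely convex hull of that set. Thus $Q_0(W_0,\cdot)$ is compact, and it suffices to show that $L_0$ is injective.

If $L_0W=0$, the function $\phi$ with $\hat\phi=m_0W$ satisfies $\hat\phi=2m_0\widehat{\zeta_0\phi}$. Since $m_0\lesssim(1+|\KK|)^{-1}$, it belongs to $H^s(\R^2)$ for every $s$. It therefore meets the hypotheses of Theorem \ref{thm:LW}. But $\phi$ is even while $\partial_X\zeta_0$ and $\partial_Z\zeta_0$ are odd, so that $\phi=0$ and $W=0$.
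\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $\delta$ so that $\mathrm d\kk=\delta^2\,\mathrm d\KK$; thus $\delta$ is comparable to $\eps^{3/2}$. The formula
\[
(\mathcal IW)(\xx)=\int_{\R^2}\ex^{-\kappa}W(\KK)\ex^{\ii\kk\cdot\xx}\dd\KK
\]
then defines an isometry of $E$ onto the real even functions in $\cA^0$. We seek $\eta$ in the form
\begin{equation}\label{ansatz}
\eta=\frac{\eps^2}{\nu}\,\mathcal I(mW),\qquad W\in E,
\end{equation}
for which $\|\eta\|_{\cA^1}\lesssim\eps^2\|W\|_E$ by Proposition \ref{prop:m}. Equation \eqref{SN} becomes
\begin{equation}\label{scaled}
W=Q(W,W)+Q_3(W),
\end{equation}
where $Q_3(W)=\nu\eps^{-4}\mathcal I^{-1}N_3(\eta)$ and
\begin{align*}
Q(W,W')&=\int_{\R^2}\sigma(\cdot-\LL,\LL)W(\cdot-\LL)W'(\LL)\dd\LL,\\
\sigma(\KK,\LL)&=\nu^{-1}n(\kk,\lv)\,\ex^{|\kk+\lv|-|\kk|-|\lv|}\,m(\KK)m(\LL).
\end{align*}
By \eqref{N3}, both $Q_3$ and its derivative are $O(\eps^2)$ on bounded subsets of $E$. By Lemma \ref{lem:second} and Proposition \ref{prop:m},
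\begin{equation}\label{sigma}
|\sigma(\KK,\LL)|\lesssim(1+|\kk|)m(\KK)\,(1+|\lv|)m(\LL)\lesssim1,
\end{equation}
so that the symmetric bilinear maps $Q:E\times E\to E$ are uniformly bounded.

\begin{lemma}\label{lem:conv}
The operators $Q(W_0,\cdot)$ converge to $Q_0(W_0,\cdot)$ in the norm of $\mathcal L(E)$.
\end{lemma}

\begin{proof}
By Minkowski's inequality the norm of the difference is at most
\[
\sup_{\LL}\big\|\big(\sigma(\cdot,\LL)-m_0(\cdot)m_0(\LL)\big)W_0\big\|_{L^1\cap L^2}.
\]
It is enough to show that, given sequences $\pp_j\to\pp_\star$ and $\LL_j$, the norm appearing here tends to zero along a subsequence. If $m_0(\LL_j)\to0$, this follows at once from \eqref{sigma} and Proposition \ref{prop:m}.

Otherwise we may assume that $m_0(\LL_j)$ is bounded away from zero. Then $L_{j,1}$ and $L_{j,3}/L_{j,1}$ are bounded, and we may also assume that $\LL_j\to\LL_\infty$. It follows that $\lv_j\to\mathbf 0$ and that its direction approaches $\{\pm\ee_0\}$. For fixed $\KK$ with $K_1\neq0$ and $K_1\neq-L_{\infty,1}$ the same is true of $\kk$ and $\kk+\lv_j$. Lemma \ref{lem:second} now shows that $\nu^{-1}n(\kk,\lv_j)\to1$, whence
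\[
\sigma(\KK,\LL_j)-m_0(\KK)m_0(\LL_j)\to0
\]
by Proposition \ref{prop:m}. In view of \eqref{sigma}, the dominated-convergence theorem completes the proof.
\end{proof}

The solutions of \eqref{scaled} are the fixed points of
\[
T(W)=W-L_0^{-1}\big(W-Q(W,W)-Q_3(W)\big).
\]
Lemma \ref{lem:conv} shows that $T(W_0)\to W_0$, and that
\[
\mathrm dT[W]=L_0^{-1}\big(2Q(W,\cdot)-2Q_0(W_0,\cdot)+\mathrm dQ_3[W]\big)
\]
has norm at most $C\|W-W_0\|_E+o(1)$ on the unit ball about $W_0$. For $\pp$ close to $\pp_\star$ the map $T$ is therefore a contraction of a fixed small ball about $W_0$, and its fixed point $W$ converges to $W_0$.

Define $\eta$ by \eqref{ansatz}. It has the form stated in the theorem, with
\[
\hat\zeta=\ex^{-\kappa}mW\to m_0W_0=\hat\zeta_0\qquad\text{in }L^1\cap L^2.
\]
Hence $\zeta\to\zeta_0$ in $L^2\cap L^\infty$, and in particular $\eta\not\equiv0$. Finally, $\eta$ is real analytic because $\ex^\kappa\hat\eta\in L^1$, and
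\[
\|\eta\|_{H^s}\lesssim\|\ex^\kappa\hat\eta\|_{L^2}\le\delta^{-1}\|\eta\|_{\cA^1}\lesssim\eps^{1/2}
\]
for each $s$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{A variational identity}\label{sec:var}

From now on $\alpha_1=\alpha_2=0$, so that $A=\sum_i(\rho_i/h_i)\UU_i\otimes\UU_i$. Given a fully localised wave, we write $\vv_i=\uu_i-\UU_i$. This field is the gradient of a harmonic function $\phi_i$, and $\vv_{i\parallel}=\nabla\xi_i$, where $\xi_i=\phi_i|_{y=\eta}$.

\subsection{The energy--momentum tensor}

The translation invariance of the variational principle for steady waves suggests a conserved tensor. Set $\varsigma_1=1$, $\varsigma_2=-1$ and define
\[
\mathcal T_i=\int\big(\vv_{i\hor}\otimes\vv_{i\hor}-\tfrac12|\vv_i|^2I\big)\dd y+\varsigma_i\eta\big(\UU_i\otimes\vv_{i\parallel}-(\UU_i\cdot\vv_{i\parallel})I\big),
\]
where the integral is taken across the $i$th layer and $I$ is the $2\times2$ identity matrix.

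\begin{lemma}\label{lem:virial}
Every fully localised wave satisfies
\begin{gather}
\int_{\R^2}\big(\rho_1\mathcal T_1+\rho_2\mathcal T_2-\tfrac12\gamma\eta^2I\big)=0,\label{virial}\\
\int_{D_i}|\vv_i|^2=-\varsigma_i\int_{\R^2}\eta\,\UU_i\cdot\vv_{i\parallel}.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Consider the lower layer and omit its index. The tensor $\vv\otimes\vv-\frac12|\vv|^2I_3$ is divergence free, and $\vv\cdot\NN=\UU\cdot\nabla\eta$ at $y=\eta$. The horizontal divergence (in the first index) of the integral in $\mathcal T_1$ is therefore
\[
-\big((\UU\cdot\nabla\eta)\vv_\hor+\tfrac12|\vv|^2\nabla\eta\big)\big|_{y=\eta}.
\]
Because $\vv_\parallel$ is a gradient, the divergence of the other term is
\[
(\UU\cdot\nabla\eta)\vv_\parallel-(\UU\cdot\vv_\parallel)\nabla\eta=\big((\UU\cdot\nabla\eta)\vv_\hor-(\UU\cdot\vv_\hor)\nabla\eta\big)\big|_{y=\eta}.
\]
Adding these expressions, and treating the upper layer by reflection, one finds that
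\[
\nabla\cdot\mathcal T_i=-\tfrac12\varsigma_i(|\uu_i|^2-|\UU_i|^2)\big|_{y=\eta}\nabla\eta.
\]
The integrand in \eqref{virial} is thus divergence free by \eqref{P4}, and it is integrable. Let $\chi_P=\chi(\xx/P)$, where $\chi$ is a smooth cut-off function equal to $1$ on the unit disc and supported in the disc of radius $2$. Testing with $x\chi_P$ and $z\chi_P$ and letting $P\to\infty$ gives \eqref{virial}.

For \eqref{energy}, let $\bar\xi$ be the mean of $\xi$ over the annulus $\{P<|\xx|<2P\}$. Green's formula yields
\[
\int_{D_1}\vv\cdot\grad\big(\chi_P(\phi-\bar\xi)\big)=-\int_{\R^2}\eta\,\UU\cdot\nabla\big(\chi_P(\xi-\bar\xi)\big).
\]
Poincar\'e's inequality shows that $\xi-\bar\xi$ has $L^2$-norm $o(P)$ on the annulus, and $\|\phi-\xi\|_{L^2(D_1)}\lesssim\|\vv\|_{L^2(D_1)}$ by vertical integration. The terms containing $\nabla\chi_P$ therefore vanish as $P\to\infty$. The upper layer is handled in the same way.
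\end{proof}

\subsection{Proof of Theorem \ref{thm:non}}

(i) Choose the $x$-axis parallel to both currents, and let $I_x$, $I_y$, $I_z$ be the sums $\sum_i\rho_i\int_{D_i}$ of $\phi_{ix}^2$, $\phi_{iy}^2$, $\phi_{iz}^2$ respectively. In view of \eqref{energy}, the diagonal entries of \eqref{virial} read
\[
I_x-I_y-I_z=\gamma\int_{\R^2}\eta^2,\qquad I_x+I_y+3I_z=\gamma\int_{\R^2}\eta^2 .
\]
Hence $I_y=I_z=0$. Each $\vv_i$ is then constant, and therefore zero, and \eqref{P4} gives $\eta=0$.

(ii) The estimates and expansions of Section \ref{sec:op} remain valid when the factor $\ex^\kappa$ is deleted from all norms, and we use them in this form. Note that $\|(1+\kappa)\hat\eta_j\|_{L^1}\lesssim\|\eta_j\|_{H^3}\to0$. For $\alpha=0$ the operator $\cG$ is the orthogonal projection of $L^2(D_0)^3$ onto the solenoidal tangent fields, so that \eqref{fixed} has at most one solution in $L^2$ when $\|I-M\|_{L^\infty}<1$. For large $j$ the velocity fields of the $j$th wave are thus those given by Lemma \ref{lem:analytic}.

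Choose $\delta=\delta_j$ so that the two terms in $\|\eta_j\|_{\cA^1}$ are equal. Then $\|\eta_j\|_{\cA^1}\to0$, and a remainder of size $O(\|\eta_j\|_{\cA^1}^2)$ in $\cA^0$ or $\cB$ has $L^2$-norm $o(\|\eta_j\|_{H^1})$, as does its trace. In particular, \eqref{reduced} gives
\[
\|S\hat\eta_j\|_{L^2}=o(\|\eta_j\|_{H^1}).
\]
Since $1+\kappa\lesssim1+|S|$ by ellipticity, it follows that $\|\eta_j\|_{H^1}\lesssim\|\eta_j\|_{L^2}$. Inserting the linear velocity fields of Lemma \ref{lem:first} into \eqref{virial}, we obtain
\[
\int_{\R^2}\mathsf t(\kappa,\ee)|\hat\eta_j|^2\dd\kk=o(\|\eta_j\|_{L^2}^2),\qquad
\mathsf t=\sum_{i=1}^2\rho_i\big(a_i^2\|s_i'\|^2\,\ee\otimes\ee-a_i\tau_i\,\UU_i\otimes\ee\big)+\tfrac12S\,I .
\]
Here $\|\cdot\|$ is the norm of $L^2(-h_i,0)$, and the identity $\|s_i'\|^2+\kappa^2\|s_i\|^2=\tau_i$ has been used. The functions $S$ and $\mathsf t$ are continuous in $(\kappa,\ee)\in[0,\infty)\times S^1$ and in the parameters, and are $O(1+\kappa)$.

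Regard $|\hat\eta_j|^2\,\mathrm d\kk/\|\hat\eta_j\|_{L^2}^2$ as a probability measure on $[0,\infty)\times S^1$. The integrals of $\kappa^2$ against these measures are bounded. A subsequence therefore converges weakly to a probability measure $\varpi$, which is supported in $\{S=0\}$ and satisfies $\int\mathsf t\dd\varpi=0$ for the limiting parameters. On the set $\{S=0\}$ one has
\[
\tr\mathsf t=-\kappa^2\sum_{i=1}^2\rho_ia_i^2\|s_i\|^2,
\]
which is negative unless $\kappa=0$. Hence $\varpi$ is supported in $\{\kappa=0,\ \ee\cdot A\ee=\gamma\}$. On this set $\mathsf t=(\gamma\ee-A\ee)\otimes\ee$, so that
\[
0=\int\tr(A\mathsf t)\dd\varpi=-\int|A\ee-\gamma\ee|^2\dd\varpi .
\]
We conclude that $\gamma$ is an eigenvalue of $A$.\qed

\subsection{Proof of Corollary \ref{cor:KH}}

The currents $\UU_i=\VV_i-\cc$ are linearly independent if and only if $c_3\neq0$, so that (iii) follows from Theorem \ref{thm:non}(i). With $\mathbf i=(1,0)$ one calculates
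\[
A=r\,\cc\otimes\cc+\mu\,\mathbf i\otimes\mathbf i,\qquad\det(A-\gamma I)=\gamma(\mu-\gamma)\big(H(\cc)-1\big).
\]
Since $\gamma_+\ge\mu>\gamma$, the number $\gamma$ is an eigenvalue of $A$ precisely when $\cc\in\mathcal C$. In that case $\gamma=\gamma_-<\gamma_+$ and $c_3\neq0$. Furthermore $\gamma_->\gamma$ precisely when $H(\cc)>1$.

Part (i) thus follows from Theorem \ref{thm:main} once we know that $\nu$ has only finitely many zeros on $\mathcal C$. On $\mathcal C$ the numbers $a_i=\UU_i\cdot\ee_0$ satisfy
\[
r_1a_1^2+r_2a_2^2=\gamma,\qquad\nu=\tfrac32\big(r_1a_1^2/h_1-r_2a_2^2/h_2\big),
\]
so that $\nu=0$ determines $a_1^2$ and $a_2^2$. Because $a_1-a_2=V\,\mathbf i\cdot\ee_0$ and $r_1a_1+r_2a_2=-r\,\cc\cdot\ee_0$, there are then finitely many possibilities for $\ee_0$ and $\cc\cdot\ee_0$. These determine $\cc$ through the eigenvalue equation
\[
r(\cc\cdot\ee_0)\cc=\gamma\ee_0-\mu(\mathbf i\cdot\ee_0)\mathbf i,
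\]
whose right-hand side is non-zero since $\mu\neq\gamma$ and $\gamma\neq0$.

The `only if' statement in (ii) is Theorem \ref{thm:non}(ii). The converse follows from the estimate $\|\eta\|_{H^3}=O(\eps^{1/2})$ at the points of $\mathcal C$ where $\nu\neq0$, and by a diagonal argument at the remaining points, since these are limits of the former.\qed

\end{document}
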